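# Asymptotic Optimality of the Median Probability Model in Correlated Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median probability model (MPM) keeps the covariates whose posterior inclusion probability is at least $1/2$. It is predictively optimal in orthogonal and nested designs, but exact optimality can fail with just two correlated covariates. We show that, in Bayes risk and to first order, optimality survives correlation in a stronger form: the MPM predicts as well as full model averaging. Let $\kappa$ be the sparse condition number of a design with $q$ columns, where $q$ may far exceed the sample size. For *every* prior on $k$-sparse vectors, least squares on the MPM has Bayes risk at most $(1+\delta)B+C_\delta\kappa k\sigma^2$, where $B$ is the risk of model averaging. The dependence on $\kappa$ is sharp: the excess risk is uniformly negligible on the minimax scale exactly when $\kappa=o(\log(q/k))$. Under $g$-priors with arbitrary prior model probabilities, we obtain a dimension-free bound on the ratio of the two risks. No condition on signal strength is needed, and the highest posterior model has no comparable property. As a frequentist consequence, the risk function of any estimator is matched to first order by subset selection followed by least squares.

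## 1. Introduction

This paper asks how much predictive accuracy is lost when model averaging is replaced by the median probability model in a correlated design. We work with the linear model

$$Y=\mu+\varepsilon,\qquad \mu=X\beta,\qquad \varepsilon\sim\mathcal N_n(0,\sigma^2I), \tag{1.1}$$

where $X=[x_1,\dots,x_q]$ is fixed and $\sigma^2$ is known. A model $\gamma\in\{0,1\}^q$ is identified with its set of covariates, and $P_\gamma$ is the orthogonal projection onto their span. A prior is any probability distribution for $(\gamma,\beta)$ under which $\beta_i=0$ for $i\notin\gamma$.

The best predictor under squared error is the model average $\bar\mu=X\bar\beta$, where $\bar\beta=\mathbb E[\beta\mid Y]$. Writing $B=\mathbb E\|\bar\mu-\mu\|^2$ for its Bayes risk, any other predictor $\hat\mu$ satisfies

$$\mathbb E\|\hat\mu-\mu\|^2=B+\mathbb E\|\hat\mu-\bar\mu\|^2. \tag{1.2}$$

The *optimal predictive model* is therefore the one whose fit is closest to $\bar\mu$. Barbieri and Berger [3] proved that, for suitable priors in orthogonal and nested designs, it is the *median probability model*

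$$M=\{i:\pi_i\ge 1/2\},\qquad \pi_i=\Pr(\gamma_i=1\mid Y).$$

They suggested that this rule might be optimal quite generally, and saw it nearly match model averaging in a simulation. Barbieri, Berger, George and Ročková [4] then examined correlated covariates. They treated duplicated columns, widened the class of priors in the orthogonal and nested cases, and studied $q=2$ in detail. Their numerical evidence indicated that correlation costs the MPM little, and less than it costs the highest posterior model (HPM). However, their theoretical results for two covariates fail for three.

High-dimensional theory has not settled the matter. Selection consistency [11, 15] makes the MPM and the HPM coincide, but requires all nonzero coefficients to be detectable. Without that requirement, rate results for the posterior [6] and the HPM [1] hold up to constant factors, and so cannot distinguish selection from averaging. Sharper comparisons of the two [7, 13, 18] concern oracle choices of models and weights, mostly in nested or orthogonal settings. We are not aware of an earlier first-order optimality theorem for the MPM under general correlation and general priors.

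We prove such a theorem, and we find the level of correlation at which it stops being true. The main idea is that posteriors generated by Gaussian noise are far from arbitrary. Two posterior draws explain the same response, each with a residual that is independent of that draw. This forces the signal used by one draw and omitted by the other to be nearly orthogonal to the other's model. As a result, the inclusion probabilities act as approximate eigenvalues of the posterior mean of $P_\gamma$. In an orthogonal design they are its exact eigenvalues.

Section 2 states the results. Section 3 shows what happens outside their assumptions. Section 4 proves the main theorem, and Section 5 concludes. Two further proofs are given in the appendices.

## 2. First-order optimality of the median probability model

Throughout, $C$ and $c$ denote positive universal constants whose values may change, and $1\le k\le q$. A vector is $s$-sparse if it has at most $s$ nonzero entries.

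### 2.1. The design condition

We measure correlation by the sparse Riesz condition [20].

**Definition 2.1.** The design satisfies $\mathrm{SR}(s,\kappa)$ if, after some rescaling of its columns,

$$\kappa^{-1}\|v\|^2\le\|Xv\|^2\le\|v\|^2\quad\text{for every $s$-sparse }v. \tag{2.1}$$

Rescaling the columns, and the coefficients inversely, changes no fit and no inclusion probability. We therefore assume (2.1) as written.

A design of full column rank satisfies $\mathrm{SR}(s,\kappa)$ for every integer $s$, including $s>q$, with $\kappa$ the condition number of its correlation matrix. All requirements on $s$ below are then void. For a design with $q\gg n$, take independent $\mathcal N_q(0,\Sigma)$ rows, where $\Sigma$ has bounded condition number. Autoregressive correlation of any fixed strength below one is an example. If $k\log(eq/k)=o(n)$, standard random matrix bounds give $\mathrm{SR}(s,\kappa)$ with $\kappa$ bounded and $s/k\to\infty$, with probability tending to one.

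### 2.2. Arbitrary sparse priors

**Theorem 2.1.** *There is a universal constant $C$ with the following property. Let $0<\delta\le1$, and let $X$ satisfy $\mathrm{SR}(s,\kappa)$ with $s\ge C\kappa^4k/\delta^2$. Then, for every prior under which $|\gamma|\le k$,*

$$\mathbb E\|P_MY-\mu\|^2\le(1+\delta)B+C\sigma^2k\,\min\left\{\frac{\kappa}{\delta^3},\frac{\kappa^2}{\delta}\right\}. \tag{2.2}$$

*Proof.* Section 4.

The prior may have any dependence structure and any distribution of coefficients. The remainder in (2.2) is a multiple of $k\sigma^2$, the risk of least squares when a true model of size $k$ is *known*. By contrast, $B$ can be as large as the minimax order $\sigma^2k\log(q/k)$ [14]. On that scale, the effect of correlation has a sharp threshold.

**Corollary 2.1.** *Suppose $q/k\to\infty$.*

*(a) If $\kappa=o(\log(q/k))$ and $s/(\kappa^4k)\to\infty$, then*

$$\mathbb E\|P_MY-\mu\|^2-B=o\big(\sigma^2k\log(q/k)\big)$$

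*uniformly over $\mathrm{SR}(s,\kappa)$ designs and priors with $|\gamma|\le k$.*

*(b) If $\kappa\ne o(\log(q/k))$, this conclusion fails, even among designs of full column rank with condition number at most $\kappa$.*

*Proof.* Let $(\gamma',\beta')$ be a posterior draw, with $\mu'=X\beta'$ and $\varepsilon'=Y-\mu'$. Then $\mu-\mu'=P_{\gamma\cup\gamma'}(\varepsilon'-\varepsilon)$, and $\varepsilon'$ has the same law as $\varepsilon$. A union bound gives

$$2B=\mathbb E\|\mu-\mu'\|^2\le4\,\mathbb E\max_{|S|\le2k}\|P_S\varepsilon\|^2\le C\sigma^2k\log(eq/k).$$

Part (a) follows by letting $\delta\to0$ slowly in (2.2). Part (b) is Example 3.1 with $g=\kappa$. ∎

### 2.3. $g$-priors with arbitrary prior model probabilities

Under the $g$-prior $\beta_\gamma\mid\gamma\sim\mathcal N(0,g\sigma^2(X_\gamma^\top X_\gamma)^{-1})$ [19], the fit of model $\gamma$ is $\frac g{1+g}P_\gamma Y$. This is the main setting of [4]. Here the additive remainder can be removed.

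**Theorem 2.2.** *Let $X$ satisfy $\mathrm{SR}(s,\kappa)$ with $s\ge4k$, and let $g\ge\kappa$. For any prior model probabilities supported on $|\gamma|\le k$,*

$$\mathbb E\Big\|\frac g{1+g}P_MY-\mu\Big\|^2\le\left\{1+C\kappa\Big(\frac\kappa g\Big)^{1/7}+C\kappa^{3/2}\Big(\frac ks\Big)^{1/2}\right\}B. \tag{2.3}$$

*Proof.* Appendix 1.

For a design of full column rank, take $k=q$ and let $s\to\infty$. The last term disappears, and the model probabilities are unrestricted. In general, if $\kappa$ is bounded, $g\to\infty$ (as with $g=n$) and $s/k\to\infty$, then the MPM, the optimal predictive model and model averaging have asymptotically equal Bayes risks. No relation between $g$ and $q$ is required.

**Remark 2.1.** (Monte Carlo error) We prove both theorems for every data-dependent model $M$ such that

$$\{i:\pi_i>2/3\}\subseteq M\subseteq\{i:\pi_i\ge1/3\}. \tag{2.4}$$

It is thus enough to compute the inclusion probabilities to within $1/6$. Note that (2.4) implies $|M|\le3k$.

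**Remark 2.2.** (Model collectives) If some columns are exact copies, merge each group into one variable. Its inclusion probability is the joint inclusion probability considered in [4]. Both theorems apply whenever the merged design satisfies their assumptions, however the prior mass was divided among the copies.

### 2.4. A frequentist consequence

Because Theorem 2.1 holds for all priors, it also says that selection followed by least squares is, to first order, an essentially complete class.

**Corollary 2.2.** *Let $X$ and $\delta$ be as in Theorem 2.1. For every estimator $\tilde\mu$ there is a randomized selection rule $\hat\gamma$, with $|\hat\gamma|\le2k$, such that for all $k$-sparse $\beta$ simultaneously*

$$\mathbb E_\beta\|P_{\hat\gamma}Y-X\beta\|^2\le(1+\delta)\,\mathbb E_\beta\|\tilde\mu-X\beta\|^2+C\sigma^2\kappa k/\delta^3 .$$

*Proof.* A randomized rule is a measurable map $\phi$ from $\mathbb R^n$ to the probability vectors on models of size at most $2k$. These maps form a convex, weak-* compact subset of $L^\infty$. The risk $r(\phi,\beta)$ is affine and continuous in $\phi$, because loss times Gaussian density is integrable.

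Let $\Pi$ be a finitely supported prior on those $k$-sparse vectors at which the risk $r(\tilde\mu,\beta)$ is finite, and put

$$L(\phi,\Pi)=\int\{r(\phi,\beta)-(1+\delta)\,r(\tilde\mu,\beta)\}\,\Pi(d\beta).$$

The MPM under $\Pi$ has at most $2k$ variables, so $\min_\phi L(\phi,\Pi)\le C\sigma^2\kappa k/\delta^3$ by (2.2). The function $L$ is affine in both arguments and continuous in the one that ranges over a compact set. The minimax theorem [8] therefore gives $\min_\phi\sup_\Pi L=\sup_\Pi\min_\phi L$. ∎

## 3. The limits of the optimality

In this section and in all remaining proofs we take $\sigma=1$.

**Example 3.1.** (Three close substitutes) Let $g\ge\kappa\ge3072$. Take $k$ mutually orthogonal blocks, each consisting of three unit vectors with pairwise inner products $1-\eta^2$, where $\eta^2=3/(\kappa+2)$. Add $q-3k$ orthonormal columns orthogonal to all blocks. The condition number is $\kappa$. Choose one variable uniformly and independently from each block, and use the $g$-prior. Regressing on all the blocks shows that $B\le3k$. We claim that any predictor in the span of the MPM has Bayes risk at least

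$$c\,k\,\kappa^{3/2}g^{-1/2}. \tag{3.1}$$

The posterior factorizes over blocks. Only the Gram matrix matters, so we may represent a block as $x_j=\sqrt{1-\eta^2}\,e_0+\eta e_j$, $j=1,2,3$, with $e_0,\dots,e_3$ orthonormal. Let $t\sim\mathcal N(0,g)$ be its nonzero coefficient, and put $a=1/32\ge\eta$. The event

$$a/(2\eta)\le|t|\le a/\eta,\qquad|\langle e_j,\varepsilon\rangle|\le1\quad(j=0,\dots,3)$$

has probability at least $c\sqrt{\kappa/g}$. On this event, the statistics $z_j=\langle x_j,Y\rangle$ satisfy

$$|z_i^2-z_j^2|\le4\eta\,(2+2a/\eta+4\eta)<1.$$

The three posterior probabilities are proportional to $\exp\{gz_j^2/(2+2g)\}$, so their ratios are below $e^{1/2}<2$. Each is therefore below $1/2$. The MPM omits the whole block and loses $t^2\ge c\kappa$, which proves (3.1).

With $g=\kappa$, the remainder in (2.2) must grow linearly in $\kappa$. Likewise, the risk ratio in Theorem 2.2 can diverge once $\kappa/g^{1/3}\to\infty$. The optimal predictive model has risk at most $2B$ here, since by (1.2) even a model drawn from the posterior achieves this. The failure thus belongs to the MPM itself.

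**Example 3.2.** (The order $s$ must be large relative to $k$) Let $x_j=e_j+s^{-1/2}e_0$ for $j\le q$. This design satisfies $\mathrm{SR}(s,2)$. Let $\gamma$ be a uniform $k$-subset, with $\beta_i=t$ on $\gamma$. Then $\|\mu\|^2=kt^2(1+k/s)$, whereas the constant predictor $kts^{-1/2}e_0$ shows that $B\le kt^2$.

The posterior is proportional to $\prod_{j\in\gamma}L_j$, where $L_j=e^{t\langle e_j,Y\rangle}$. Comparing the models that contain $i$ with those that do not gives

$$\max_i\pi_i\le\frac{k\max_jL_j}{\sum_jL_j-k\max_jL_j}$$

whenever the denominator is positive. This tends to zero in probability as $q\to\infty$ with $k,s,t$ fixed. The MPM is then empty with probability tending to one, and its risk is at least $kt^2(1+k/s)-o(1)$. Since $t$ is arbitrary, no bound of the form (2.2) can hold when $s<k/\delta$.

**Example 3.3.** (The highest posterior model) Let $X=I_q$, let $\gamma$ be a uniform singleton, and use the $g$-prior with $g\to\infty$ and $g=o(\log q)$. Then $B\le g$. The HPM fits the largest $|Y_j|$, so its risk is at least $(2-o(1))\log q$. Its ratio to $B$ diverges, while that of the MPM tends to one. Neither theorem holds for the HPM.

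## 4. Why the posterior behaves as in an orthogonal design

We now prove Theorem 2.1 for any $M$ satisfying (2.4). Put $\bar\varepsilon=Y-\bar\mu$. By (1.2), the excess risk is

$$\mathbb E\|P_MY-\bar\mu\|^2=\mathbb E\|(I-P_M)\bar\mu\|^2+\mathbb E\|P_M\bar\varepsilon\|^2. \tag{4.1}$$

The first term is the cost of the omitted variables. The second is the cost of fitting the included ones by least squares.

### 4.1. Posterior draws and dual vectors

Assume (2.1) with $s\ge4k$, and set

$$\zeta=3\kappa\sqrt{k/s}.$$

We write $\mathbb E_Y$ for expectation given $Y$ and $\circ$ for the coordinatewise product. The vector $v_S$ is $v$ with its entries outside $S$ set to zero.

Let $\omega=(\gamma,\beta)$ generate the data, and let $\omega',\omega''$ be independent posterior draws. Primes always refer to these draws; for example, $\varepsilon'=Y-\mu'$. Given $Y$, the three are independent and identically distributed. Also, $(\omega',Y)$ has the law of $(\omega,Y)$, so $\varepsilon'$ is standard normal and independent of $\omega'$. Put

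$$\Delta=\mu-\mu'=\varepsilon'-\varepsilon,\qquad\text{so that}\qquad\mathbb E\|\Delta\|^2=2B,\qquad\|\beta-\beta'\|\le\sqrt\kappa\,\|\Delta\|.$$

This exchangeability is known as the Nishimori identity. Combining it with Stein's lemma [16] is standard in work on overlap concentration and all-or-nothing transitions [2, 10, 12]. We need the following form.

**Lemma 4.1.** *Let $F=F(\omega,\omega')\in\mathbb R^n$, with $\|F\|$ bounded by a constant times $\|\Delta\|$. Then*

$$\mathbb E\langle F,\varepsilon\rangle=\mathbb E\langle F,\mu'-\bar\mu\rangle=\mathbb E\langle F,\mu'-\mu''\rangle.$$

*Proof.* Fix $\omega$ and let $f(y)=\int F(\omega,\omega')\,\Pi(d\omega'\mid y)$. The gradient in $y$ of the log posterior density is $\mu'-\bar\mu(y)$. Hence

$$\operatorname{div}f(y)=\int\langle F,\mu'-\bar\mu(y)\rangle\,\Pi(d\omega'\mid y).$$

Apply Stein's identity $\mathbb E\langle f(\mu+\varepsilon),\varepsilon\rangle=\mathbb E\operatorname{div}f(\mu+\varepsilon)$ and average over $\omega$. The Gaussian likelihood justifies differentiation under the integral. All terms are integrable because $\Delta$ has finite moments. ∎

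We also use a familiar sorting bound [5]. If $T_1,T_2,\dots$ are consecutive blocks of $m$ coordinates, in decreasing order of $|v_i|$, then

$$\sum_{j\ge2}\|v_{T_j}\|\le\|v\|_1/\sqrt m. \tag{4.2}$$

The next lemma supplies approximate dual vectors, similar to those used for debiasing the lasso [9].

**Lemma 4.2.** *For every $k$-sparse unit vector $z$ there is $u(z)\in\mathbb R^n$ with $\|u(z)\|\le\sqrt\kappa$ and*

$$|\langle z,v\rangle-\langle u(z),Xv\rangle|\le\zeta\|Xv\|\quad\text{for all $2k$-sparse }v.$$

*Proof.* Let $m=\lfloor s/2\rfloor$ and let $S$ be the support of $z$. For any $v\in\mathbb R^q$, sort the coordinates outside $S$ into blocks of size $m$. By (2.1) and (4.2),

$$\langle z,v\rangle\le\|v_{S\cup T_1}\|\le\sqrt\kappa\,\|Xv_{S\cup T_1}\|\le\sqrt\kappa\,\|Xv\|+\sqrt{\kappa/m}\,\|v\|_1.$$

The right side is the support function of the compact convex set

$$\{X^\top u+e:\ \|u\|\le\sqrt\kappa,\ \|e\|_\infty\le\sqrt{\kappa/m}\},$$

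which must therefore contain $z$. Write $z=X^\top u+e$ accordingly. If $v$ is $2k$-sparse, then $\|v\|_1\le\sqrt{2k\kappa}\,\|Xv\|$, and so $|\langle e,v\rangle|\le\zeta\|Xv\|$. ∎

For each nonempty $S$ with $|S|\le k$, fix a $1/2$-net $\mathcal Z_S$ of the unit vectors supported on $S$, with $|\mathcal Z_S|\le5^{|S|}$. Then $\|v_S\|\le2\max_{z\in\mathcal Z_S}\langle z,v\rangle$. Fix one choice of $u(z)$ for each net point. Maxima over empty sets are zero. Recall also that any $N$ centered normal variables with variances at most $\kappa$ satisfy

$$\mathbb E\max_jZ_j^2\le4\kappa\log(2N). \tag{4.3}$$

### 4.2. Inclusion probabilities as eigenvalues

The next lemma is the key step. The quantity $D$ vanishes in an orthogonal design. In a correlated design it is still small, however large the coefficients are.

**Lemma 4.3.** *Let $D=\max_{T\subseteq\gamma\setminus\gamma'}\|P_{\gamma'}X\beta_T\|$. Then $\mathbb ED^2\le C(\kappa k+\zeta^2B)$.*

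*Proof.* Fix a $1/2$-net $\mathcal N_{\gamma'}$ of the unit sphere of the span of $X_{\gamma'}$, with at most $5^k$ points. For $\xi\in\mathcal N_{\gamma'}$, rank all $q$ covariates by decreasing $|\langle x_j,\xi\rangle|$. By (2.1), the value at rank $r\le s$ is at most $r^{-1/2}$.

Let $J_0(\xi)$ contain the first $k$ ranks. For $b\ge1$ with $2^bk\le s$, let $J_b(\xi)$ contain the ranks in $(2^{b-1}k,2^bk]$. All remaining covariates have $|\langle x_j,\xi\rangle|\le\sqrt{2/s}$. Put $d=\beta-\beta'$. For $T\subseteq\gamma\setminus\gamma'$ we have $\beta_T=d_T$ and $|T|\le k$, so

$$\langle\xi,X\beta_T\rangle\le\sum_b2^{(1-b)/2}\|d_{\gamma\cap J_b(\xi)}\|+\sqrt{2k/s}\,\|d\|. \tag{4.4}$$

The set $\gamma\cap J_b(\xi)$ belongs to a short list determined by $\gamma$, and also to a short list determined by $\gamma'$. To exploit this, define

$$\Lambda=\max\{|\langle u(z),\varepsilon\rangle|:\ z\in\mathcal Z_S,\ S\subseteq\gamma\},$$

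$$\Lambda_b'=\max\{|\langle u(z),\varepsilon'\rangle|:\ z\in\mathcal Z_S,\ S\subseteq J_b(\xi),\ |S|\le k,\ \xi\in\mathcal N_{\gamma'}\}.$$

The first maximum has at most $10^k$ terms, and its index set is independent of $\varepsilon$. The second has at most $(25e\,2^b)^k$ terms, and its index set is independent of $\varepsilon'$. By (4.3),

$$\mathbb E\Lambda^2\le C\kappa k,\qquad\mathbb E(\Lambda_b')^2\le C\kappa k(b+1).$$

Since $Xd=\varepsilon'-\varepsilon$, Lemma 4.2 gives $\|d_{\gamma\cap J_b(\xi)}\|\le2(\Lambda+\Lambda_b'+\zeta\|\Delta\|)$. Substituting in (4.4) and maximizing over $T$ and $\xi$,

$$D\le C\Big(\Lambda+\sum_b2^{-b/2}\Lambda_b'+\zeta\|\Delta\|\Big).$$

Minkowski's inequality completes the proof. ∎

Let $\bar P=\mathbb E_YP_\gamma$, a symmetric matrix with spectrum in $[0,1]$. Functions of $\pi=(\pi_1,\dots,\pi_q)$ are applied coordinatewise.

**Lemma 4.4.** *For every smooth, compactly supported $\psi:\mathbb R\to\mathbb R$, there is a constant $C_\psi$, depending only on $\psi$, such that*

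$$\|X(\psi(\pi)\circ\bar\beta)-\psi(\bar P)\bar\mu\|\le C_\psi\,\mathbb E_YD.$$

*Proof.* Fix $Y$, and let $f\in\mathbb C^q$ satisfy $|f_i|\le1$. Then

$$P_{\gamma'}X(f\circ\beta)-X(\gamma'\circ f\circ\beta)=P_{\gamma'}X(f\circ\beta)_{\gamma\setminus\gamma'}.$$

The positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$ are convex combinations of indicator vectors. The right side therefore has norm at most $4D$. Averaging over the conditionally independent $\omega$ and $\omega'$ gives

$$\|\bar PX(f\circ\bar\beta)-X(\pi\circ f\circ\bar\beta)\|\le4\,\mathbb E_YD.$$

Take $f=e^{\mathrm it\pi}$. The matrix $e^{-\mathrm it\bar P}$ is unitary, so the derivative of $t\mapsto e^{-\mathrm it\bar P}X(e^{\mathrm it\pi}\circ\bar\beta)$ has norm at most $4\,\mathbb E_YD$. Consequently,

$$\|X(e^{\mathrm it\pi}\circ\bar\beta)-e^{\mathrm it\bar P}\bar\mu\|\le4|t|\,\mathbb E_YD.$$

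Write $\psi(x)=\int\hat\psi(t)e^{\mathrm itx}dt$ and integrate. This gives the claim with $C_\psi=4\int|t\,\hat\psi(t)|\,dt$. ∎

### 4.3. The omitted variables

**Lemma 4.5.** *If $\zeta\le1$, then $\mathbb E\|(I-P_M)\bar\mu\|^2\le C(\kappa k+\sqrt{\kappa kB}+\zeta B)$.*

*Proof.* Fix a smooth, compactly supported $\psi$ with $\psi=1$ on $[0,2/3]$ and $\psi(1)=0$. Then $\psi(x)^2\le C(1-x)$ on $[0,1]$. By (2.4), the vector $(1-\psi(\pi))\circ\bar\beta$ is supported on $M$. Lemma 4.4 therefore gives

$$\|(I-P_M)\bar\mu\|^2\le\|X(\psi(\pi)\circ\bar\beta)\|^2\le C\,\bar\mu^\top(I-\bar P)\bar\mu+C\,\mathbb E_YD^2. \tag{4.5}$$

Apply Lemma 4.1 to $F=(I-P_{\gamma'})\mu=(I-P_{\gamma'})\Delta$. Since $F\perp\mu'$ and $\mathbb E_YF=(I-\bar P)\bar\mu$, we obtain the identity

$$\mathbb E\,\bar\mu^\top(I-\bar P)\bar\mu=-\mathbb E\langle F,\varepsilon\rangle.$$

Write $F=w-P_{\gamma'}w$, where $w=X\beta_{\gamma\setminus\gamma'}$ lies in the span of $X_\gamma$. We have $\|P_{\gamma'}w\|\le D$, and hence $\|w\|\le\|\Delta\|+D$. Using $\varepsilon=\varepsilon'-\Delta$ for the second term,

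$$|\langle F,\varepsilon\rangle|\le(\|\Delta\|+D)\|P_\gamma\varepsilon\|+D\,(\|P_{\gamma'}\varepsilon'\|+\|\Delta\|).$$

Both $\|P_\gamma\varepsilon\|^2$ and $\|P_{\gamma'}\varepsilon'\|^2$ have mean at most $k$. The Cauchy–Schwarz inequality, Lemma 4.3 and (4.5) now give the result. ∎

### 4.4. The included variables

Let $V=\mathbb E\|P_M\bar\varepsilon\|^2$, which is at most $n$. Let $A$ be any matrix that depends on $Y$ and has columns indexed by $M$. Put $\eta=A^\top\varepsilon$ and $\bar\eta=\mathbb E_Y\eta=A^\top\bar\varepsilon$. For $i\in M$, using $\pi_i\ge1/3$ twice,

$$\bar\eta_i^2\le3\,\mathbb E_Y[\gamma_i\bar\eta_i^2]\le6\,\mathbb E_Y[\gamma_i\eta_i^2]+6\operatorname{Var}(\eta_i\mid Y)\le6\,\mathbb E_Y[\gamma_i\eta_i^2]+9\,\mathbb E_Y[\gamma_i(\eta_i'-\eta_i'')^2].$$

Summing over $i\in M$ yields

$$\mathbb E\|A^\top\bar\varepsilon\|^2\le6\,\mathbb E\|(A^\top\varepsilon)_{\gamma\cap M}\|^2+9\,\mathbb E\|(A^\top(\mu'-\mu''))_{\gamma\cap M}\|^2. \tag{4.6}$$

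The choice $A=X_M$ is enough when $\kappa$ is bounded.

**Lemma 4.6.** $V\le C\kappa(k+\sqrt{kB})$.

*Proof.* By (2.1), $\|P_Mz\|^2\le\kappa\|X_M^\top z\|^2$ and $\|X_\gamma^\top z\|\le\|P_\gamma z\|$. Symmetry and Lemma 4.1, applied to $F=P_\gamma(\mu'-\mu)$, give

$$\mathbb E\|P_\gamma(\mu'-\mu'')\|^2=2\,\mathbb E\langle F,\mu'-\mu''\rangle=2\,\mathbb E\langle F,\varepsilon\rangle\le2\sqrt{2kB}.$$

Now use (4.6) with $A=X_M$. ∎

To obtain the sharp dependence on $\kappa$, we take instead the orthonormalized matrix

$$O_M=X_M(X_M^\top X_M)^{-1/2}.$$

Each of its columns depends on all of $M$. Nevertheless, the columns indexed by $\gamma\cap M$ can be approximated from a short list that depends only on $\gamma$.

**Lemma 4.7.** *Let $0<\tau\le1$ and $s\ge C\kappa^4k/\tau^2$. For each $\gamma$ with $|\gamma|\le k$, there is a finite subset $\mathcal A_\gamma$ of the unit ball of $\mathbb R^n$, with $\log|\mathcal A_\gamma|\le C\kappa k/\tau$, such that for all $|M|\le3k$ and all $z\in\mathbb R^n$,*

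$$\|(O_M^\top z)_{\gamma\cap M}\|\le N_\gamma(z)+\tau\|P_Mz\|,\qquad\text{where }N_\gamma(z)=\max_{a\in\mathcal A_\gamma}|\langle a,z\rangle|.$$

*Proof.* Appendix 2.

Two posterior draws nearly agree along every direction in such a list.

**Lemma 4.8.** *Let the $\mathcal A_\gamma$ be finite subsets of the unit ball with $\log|\mathcal A_\gamma|\le h$, where $h\ge1$. Then, for $0<\delta\le1$,*

$$\mathbb E\,N_\gamma(\mu'-\mu'')^2\le C(\delta B+h/\delta^2).$$

*Proof.* Put $\lambda=3\sqrt h/\delta$ and $K=\{z:N_\gamma(z)\le\lambda\}$. Let $\varphi(z)=z-\operatorname{proj}_K(z)$. The set $K$ is closed and convex and contains $0$. The usual projection inequalities therefore give $\|\varphi(z)\|\le\|z\|$ and

$$\langle\varphi(z)-\varphi(\tilde z),z-\tilde z\rangle\ge\|\varphi(z)-\varphi(\tilde z)\|^2, \tag{4.7}$$

$$\langle\varphi(z),w\rangle\le\langle\varphi(z),\operatorname{proj}_K(z)\rangle\le\|z\|^2/4\qquad(w\in K). \tag{4.8}$$

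Set $F'=\varphi(\mu'-\mu)$ and $F''=\varphi(\mu''-\mu)$. By (4.7), symmetry and Lemma 4.1,

$$\mathbb E\|F'-F''\|^2\le2\,\mathbb E\langle F',\mu'-\mu''\rangle=2\,\mathbb E\langle F',\varepsilon\rangle.$$

Given $\gamma$, a union bound shows that $\varepsilon\in\delta K$ with probability at least $1/2$. Gaussian concentration then gives $\mathbb E\operatorname{dist}(\varepsilon,\delta K)^2\le2$. Split $\varepsilon$ into its projection onto $\delta K$ and a remainder. By (4.8),

$$\mathbb E\langle F',\varepsilon\rangle\le\mathbb E\big[\delta\|\Delta\|^2/4+\|\Delta\|\operatorname{dist}(\varepsilon,\delta K)\big]\le\delta B/2+2\sqrt B.$$

The lemma follows from $N_\gamma(\mu'-\mu'')\le\|F'-F''\|+2\lambda$ and $2\sqrt B\le\delta B+1/\delta$. ∎

### 4.5. Proof of Theorem 2.1

The assumption on $s$ ensures that $\zeta\le\delta$. Lemma 4.5 then bounds the first term of (4.1) by $C(\delta B+\kappa k/\delta)$. For the second term, Lemma 4.6 gives

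$$V\le C(\delta B+\kappa^2k/\delta).$$

For the other bound on $V$, apply Lemma 4.7 with $\tau^2=\delta/24$, so that we may take $h=C\kappa k/\delta$. By (4.3), $\mathbb EN_\gamma(\varepsilon)^2\le Ch$. Since $M$ is a function of $Y$, we also have $\mathbb E\|P_M\varepsilon\|^2\le V+B$. Inequality (4.6) with $A=O_M$, together with Lemma 4.8, gives

$$V\le12\tau^2(V+B)+36\tau^2B+C(\delta B+h/\delta^2).$$

Since $12\tau^2\le1/2$, it follows that

$$V\le C(\delta B+\kappa k/\delta^3).$$

The excess risk (4.1) is therefore at most $C\delta B+Ck\min\{\kappa/\delta^3,\kappa^2/\delta\}$. Replacing $\delta$ by $\delta/C$ proves the theorem. ∎

**Remark 4.1.** (Other future covariates) Let $\hat\beta$ be the MPM estimate in either theorem, let $B^{MP}$ be its Bayes risk, and put $v=\hat\beta-\bar\beta$. By (2.1) and (4.2), $\|v\|\le\sqrt\kappa\,\|Xv\|+2\sqrt{\kappa/s}\,\|v\|_1$. Because $\hat\beta-\beta$ is $4k$-sparse, $\|v\|_1\le2\sqrt{k\kappa}\,\mathbb E_Y\|X\hat\beta-\mu\|$. Hence

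$$\mathbb E\|\hat\beta-\bar\beta\|^2\le2\kappa(B^{MP}-B)+32\kappa^2(k/s)B^{MP}.$$

Moreover, $\mathbb E\|\bar\beta-\beta\|^2=\frac12\mathbb E\|\beta-\beta'\|^2\ge B$. For bounded $\kappa$, the first-order conclusions thus extend to every loss $(\hat\beta-\beta)^\top Q(\hat\beta-\beta)$ whose matrix $Q$ has bounded condition number in the scaling (2.1). This includes estimation of $\beta$ and out-of-sample prediction for the Gaussian designs of Section 2.1.

## 5. Discussion

The numerical conclusion of [4], that correlation costs the MPM little, holds to first order in arbitrary dimension and for arbitrary sparse priors. It holds against model averaging as well as against the best single model. Three regimes can be distinguished, all with $s$ large enough for the theorems to apply.

*Case 1. $\kappa$ is bounded:* The MPM matches model averaging up to a factor $1+\delta$ and a multiple of the risk with the model known. Under $g$-priors with $g\to\infty$, the ratio of the risks tends to one.

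*Case 2. $\kappa$ grows, but more slowly than $\log(q/k)$:* The excess risk remains negligible on the minimax scale, although some pairwise correlations may tend to one.

*Case 3. $\kappa$ is of order $\log(q/k)$ or larger:* Close substitutes can split their inclusion probability often enough to cause a loss of minimax order. They should then be grouped or otherwise handled jointly.

Several limitations remain. Theorems 2.1 and 2.2 average over data generated from the prior that defines the MPM. Corollary 2.2 is pointwise in $\beta$, but it only asserts the existence of a selection rule. We have assumed known variance and exact zeros, so continuous spike-and-slab priors are not covered. The constants and the powers of $\delta$ have not been optimized. Finally, for $g$-priors in full-rank designs, the risk ratio tends to one if $\kappa=o(g^{1/8})$ and can diverge if $\kappa/g^{1/3}\to\infty$. We have not determined the exponent between these two.

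## Appendix 1: Proof of Theorem 2.2

We keep the notation of Section 4.1. Put $\alpha=g/(1+g)\ge1/2$, $x=(\kappa/g)^{1/3}\le1$ and $T=\gamma\setminus\gamma'$. Given $(Y,\gamma)$, the vector $\mu$ is $\mathcal N(\alpha P_\gamma Y,\alpha P_\gamma)$. Thus $B\ge\alpha\,\mathbb E|\gamma|$, and so $\mathbb E|\gamma|\le2B$. By (1.2), the excess risk equals

$$\mathbb E\|(I-P_M)\bar\mu\|^2+\mathbb E\|P_M(\alpha Y-\bar\mu)\|^2. \tag{A.1}$$

**The set $T$ is small.** Given $\gamma$, each $\beta_i$ with $i\in\gamma$ is centered normal with variance at least $g$, by (2.1). Also $\|\beta_T\|\le\sqrt\kappa\,\|\Delta\|$. Counting separately the coefficients with $|\beta_i|\le r$ and $|\beta_i|>r$, and choosing $r^3=\kappa\sqrt g$, we get

$$\mathbb E|T|\le\frac r{\sqrt g}\,\mathbb E|\gamma|+\frac{2\kappa B}{r^2}\le4xB.$$

**The noise on $T$ is small.** Let $W_\emptyset=0$. For nonempty $S$ with $|S|\le k$, let

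$$W_S=\max\Big\{\|P_S\varepsilon\|^2,\ \kappa^{-1}\max_{z\in\mathcal Z_S}\langle u(z),\varepsilon\rangle^2\Big\}.$$

For fixed nonempty $S$, we have $\mathbb Ee^{W_S/4}\le2^{|S|/2}+\sqrt2\,5^{|S|}\le9^{|S|}$. Since $T\subseteq\gamma$,

$$W_T/4\le|T|\log(9/x)+\log\sum_{S\subseteq\gamma}(x/9)^{|S|}e^{W_S/4}.$$

By Jensen's inequality, the last term has conditional mean at most $|\gamma|\log(1+x)$ given $\gamma$. Therefore

$$\mathbb EW_T\le16xB\log(9/x)+8xB\le Cx^{6/7}B,$$

and the Cauchy–Schwarz inequality gives

$$\mathbb E\big[\|\Delta\|\sqrt{W_T}\big]\le C(\kappa/g)^{1/7}B. \tag{A.2}$$

**The omitted variables.** Successive approximation from the net, with ties broken in a fixed order, gives

$$\beta_T=\sum_{j\ge0}a_jz_j,\qquad z_j\in\mathcal Z_T,\qquad0\le a_j\le2^{-j}\|\beta_T\|.$$

Set $F=\sum_ja_ju(z_j)$, with $F=0$ if $T$ is empty. Then $\|F\|\le2\kappa\|\Delta\|$ and $|\langle F,\varepsilon\rangle|\le2\kappa\|\Delta\|\sqrt{W_T}$. By Lemma 4.2,

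$$|\langle F,\mu'-\mu''\rangle-\langle\beta_T,\beta'-\beta''\rangle|\le2\zeta\sqrt\kappa\,\|\Delta\|\,\|\mu'-\mu''\|.$$

Now $\langle\beta_T,\beta'\rangle=0$ and $\mathbb E_Y\langle\beta_T,\beta''\rangle=\sum_i(1-\pi_i)\bar\beta_i^2$. Outside $M$ we have $1-\pi_i\ge1/3$. Lemma 4.1 and (A.2) therefore give

$$\mathbb E\|\bar\beta_{M^c}\|^2\le3\,\mathbb E\sum_i(1-\pi_i)\bar\beta_i^2\le C\kappa(\kappa/g)^{1/7}B+C\zeta\sqrt\kappa\,B.$$

Similarly,

$$\|\bar\beta_{M^c}\|_1\le3\,\mathbb E_Y\|\beta_T\|_1\le3\sqrt{k\kappa}\;\mathbb E_Y\|\Delta\|.$$

By (2.1) and (4.2),

$$\|(I-P_M)\bar\mu\|\le\|X\bar\beta_{M^c}\|\le\|\bar\beta_{M^c}\|+\|\bar\beta_{M^c}\|_1/\sqrt s.$$

The first term of (A.1) is thus at most $C\{\kappa(\kappa/g)^{1/7}+\kappa^{3/2}(k/s)^{1/2}\}B$.

**The included variables.** Put

$$t_i=\langle x_i,\mu-\alpha Y\rangle,\qquad\bar t_i=\mathbb E_Yt_i,\qquad v_i=\mathbb E_Y[(1-\gamma_i)t_i^2].$$

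Under any model containing $i$, the posterior mean of $t_i$ is zero. Hence $\mathbb E_Y[\gamma_it_i]=0$ and $\bar t_i=\mathbb E_Y[(1-\gamma_i)t_i]$. It follows that $\bar t_i^2\le(1-\pi_i)v_i$.

Now take

$$F=X_TX_T^\top(\mu'-\mu)=\sum_i\gamma_i(1-\gamma_i')(t_i'-t_i)\,x_i.$$

Conditional independence of $\omega$ and $\omega'$ gives

$$\mathbb E_Y\langle F,\mu'-\bar\mu\rangle=\sum_i\pi_i(v_i-\bar t_i^2)\ge\sum_i\pi_i^2\,\bar t_i^2\ge\frac19\sum_{i\in M}\bar t_i^2.$$

The vector $F$ lies in the span of $X_T$ and satisfies $\|F\|\le\|\Delta\|$. By (2.1), Lemma 4.1 and (A.2),

$$\mathbb E\|P_M(\alpha Y-\bar\mu)\|^2\le\kappa\,\mathbb E\sum_{i\in M}\bar t_i^2\le9\kappa\,\mathbb E\langle F,\varepsilon\rangle\le C\kappa(\kappa/g)^{1/7}B.$$

This bounds the second term of (A.1) and proves (2.3). ∎

## Appendix 2: Proof of Lemma 4.7

We compute $(X_M^\top X_M)^{-1/2}v$ by a Chebyshev recursion with rounding, and count the possible trajectories. By enlarging $\kappa$, we may assume $\kappa\ge2$.

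**Polynomial approximation.** Put $\rho=1-1/\kappa$ and $H=\rho^{-1}(I-X^\top X)$. For $|M|\le3k$, the principal submatrix $H_M$ has spectrum in $[0,1]$, and

$$(X_M^\top X_M)^{-1/2}=f(H_M),\qquad f(x)=(1-\rho x)^{-1/2}.$$

We use the following fact [17, Theorem 8.1]. If a function is analytic and bounded by $A$ inside the ellipse with foci $\pm1$ and semi-major axis $\cosh t$, then its Chebyshev coefficients satisfy $|c_l|\le2Ae^{-lt}$.

Take $t=\kappa^{-1/2}$, so that $\cosh t\le1+0.6/\kappa$. Inside the ellipse, $\operatorname{Re}(1-\rho x)\ge0.4/\kappa$. Hence $f=\sum_{l\ge0}c_l\mathsf T_l$ on $[-1,1]$, where the $\mathsf T_l$ are the Chebyshev polynomials and $|c_l|\le4\sqrt\kappa\,e^{-l/\sqrt\kappa}$. With $L=\lceil\sqrt\kappa\log(8\kappa/\tau)\rceil$,

$$\sum_{l>L}|c_l|\le\tau/2,\qquad\sum_{l\ge0}|c_l|(l+1)^2\le C\kappa^2. \tag{A.3}$$

**Rounding.** Let $\theta=c_0\tau/\kappa^2$, for a small universal constant $c_0$. Let $[\,\cdot\,]$ round each coordinate toward zero to a multiple of $\theta/\sqrt{3k}$. For a unit vector $v$ supported on $\gamma\cap M$, define

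$$w_0=[v],\qquad w_1=[Hw_0]_M,\qquad w_{l+1}=[2Hw_l-w_{l-1}]_M.$$

On the coordinates in $M$, this is the recursion for $\mathsf T_l(H_M)v$, perturbed at step $l$ by an error $e_l$ with $\|e_l\|\le\theta$. Let $\mathsf U_j$ be the Chebyshev polynomials of the second kind, which satisfy $|\mathsf U_j|\le j+1$ on $[-1,1]$. Then

$$\|w_l-\mathsf T_l(H_M)v\|=\Big\|\mathsf T_l(H_M)e_0+\sum_{j=1}^l\mathsf U_{l-j}(H_M)e_j\Big\|\le\theta(l+1)^2.$$

Choose $c_0$ so small that $\theta(L+1)^2\le1$ and $\theta\sum_l|c_l|(l+1)^2\le\tau/2$. Then $\|w_l\|\le2$ for $l\le L$. By (2.1) and (A.3), the vector $X\sum_{l\le L}c_lw_l$ lies within $\tau$ of the unit vector $O_Mv$.

Project this vector onto the unit ball and call the result $a(M,v)$. It lies in the span of $X_M$, and $\|a(M,v)-O_Mv\|\le\tau$. Let $\mathcal A_\gamma$ consist of $0$ and all the vectors $a(M,v)$, as $M$ and $v$ vary. For every $z$,

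$$\langle O_Mv,z\rangle\le N_\gamma(z)+\tau\|P_Mz\|.$$

Maximizing over $v$ gives the inequality of the lemma.

**Counting.** The vector $a(M,v)$ is determined by the trajectory $(w_0,\dots,w_L)$. The starting point is a lattice point in the unit ball of $\mathbb R^\gamma$. A volume comparison shows that it has at most $(C/\theta)^k$ possible values.

Given $(w_0,\dots,w_l)$, the vector $r=2Hw_l-w_{l-1}\in\mathbb R^q$ is determined without reference to $M$. (When $l=0$, take $r=Hw_0$.) For every set $J$ with $|J|\le s$, condition (2.1) gives $\|X_J^\top Xw_l\|\le2$, and hence $\|r_J\|\le18$. If $s>972k/\theta^2$, which is the assumption of the lemma, it follows that $[r]$ has at most $972k/\theta^2$ nonzero entries.

The vector $w_{l+1}$ keeps at most $3k$ of these entries, so it has at most $(C/\theta^2)^{3k}$ possible values. Altogether,

$$\log|\mathcal A_\gamma|\le C(L+1)\,k\log(2/\theta)\le C\sqrt\kappa\,k\log^2(8\kappa/\tau)\le C\kappa k/\tau.\qquad∎$$
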